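# Turing Universality of Oritatami Folding with Delay 1 and Three Bead Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** An oritatami system models a molecule that folds while it is being transcribed. Each new bead is placed so as to maximise the number of bonds that the next δ beads can form. These systems are known to be Turing universal with delay δ = 3 and 542 bead types, and with delay 2 and 183 bead types. We prove universality with delay 1, where there is no lookahead at all, and with three bead types. Simulating t steps of a Turing machine takes O(t²) beads. The delay is optimal, and the number of bead types is within one of optimal for that delay. The construction stores the program in the distances between a few short signals on an otherwise uniform transcript. Its correctness reduces to a few dozen local steps and a handful of linear equations, all given in the paper.

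## 1 Introduction

The oritatami model [1] is a discrete abstraction of co-transcriptional folding, the process used to assemble RNA nanostructures in [3].

**In this model,** a periodic sequence of beads grows as a self-avoiding path in the triangular lattice. A fixed rule says which bead types attract each other. The delay is the number of beads that take part in choosing the next position. At delay 1, each bead simply goes where it makes the most bonds.

**Previous work.** Geary, Meunier, Schabanel and Seki [2] proved Turing universality with delay 3 and 542 bead types, using O(t⁴ log² t) beads for t steps. Pchelina, Schabanel, Seki and Ubukata [4] simulated one-dimensional cellular automata with delay 2 and 183 bead types, which lowers the cost to O(t²). To our knowledge, these are the smallest parameters known to suffice. Other constructions work at delay 3 and concern self-avoiding Turing machines in the plane [5], finite automata [6] and the P-completeness of shape reachability [7]. At delay 1, the results we know on computational power are negative: they limit what can be folded with a unary transcript or with few bonds per bead [8, 9].

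**Main result.** We show that delay 1 and three bead types are enough, and we keep the quadratic cost. The reduction is

Turing machine —(Prop. 4)→ sweeper —(Lemma 5)→ oritatami system.

**Proving the design.** With three bead types, different parts of the transcript cannot be given private types, so every part may interfere with every other. We make almost all beads behave alike. We then place the remaining ones at positions that satisfy no small linear relation, so that an unwanted contact would force such a relation. No step relies on a computer enumeration.

The back-and-forth layout, the use of self-supporting gliders and halting by self-trapping come from [1, 2]. Carrying data as an offset between the transcript and its surroundings is the principle of [4, 5]. The two-row zigzag at delay 1 appears in [8]. The proofs below use none of these results.

## 2 Definitions and main results

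### 2.1 Oritatami systems

The *sites* of the triangular lattice are the pairs (x, y) with y ∈ ℤ, where x ∈ ℤ if y is odd and x ∈ ℤ + ½ if y is even. The neighbours of (x, y) are (x ± 1, y) and (x ± ½, y ± 1). We call x the *abscissa* and y the *row*.

A *configuration* is a self-avoiding path whose sites carry bead types. Its last bead is the *head*. An *oritatami system* (p, ♥, δ) consists of a transcript p, a symmetric attraction rule ♥ and a delay δ. It extends a *seed* configuration by the beads of p, one at a time. We use the dynamics of [2], in which any two adjacent, non-consecutive, attracting beads form a bond.

For δ = 1 this dynamics reads as follows. The *score* of a free neighbour of the head is the number of beads adjacent to it, other than the head, that attract the next bead. The next bead goes to a free neighbour of maximum score. The system is *deterministic* if this neighbour is always unique. It *halts* when the head has no free neighbour.

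### 2.2 Main result

Let B = {o, +, −}. Under our rule ♥, **any two beads attract each other unless one is + and the other is −.** We call o *plain*, and + and − *signed*.

**Theorem 1 (Main result).** *There are polynomial-time encodings that map a single-tape Turing machine M to a word π_M ∈ B\*, and M together with an input x to a seed σ_M(x) of length O_M(|x| + 1), with the following properties.*

1. *From the seed σ_M(x), the system ((π_M)^∞, ♥, 1) is deterministic.*
2. *It halts if and only if M halts on x.*
3. *If M halts on x after t ≥ 1 steps, the system halts after O_M(t(t + |x|)) beads.*

Taking M universal gives one fixed periodic transcript over three letters whose halting problem at delay 1 is undecidable.

No smaller delay exists. The next fact, a form of the non-universality result of [8], shows that at most one more bead type could be saved. Whether two types suffice at delay 1 remains open.

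**Proposition 2.** *A deterministic delay-1 system with one bead type and a seed of m ≥ 2 beads halts after O(m²) beads.*

Theorem 1 and Propositions 2 and 4 are proved in the appendix.

### 2.3 Basic design tool: straight layers

The following lemma, like all our local lemmas, also holds after a translation or a reflection.

**Lemma 3.** *Let the head be at (x, y). Assume that:*

- *the sites (x − ½, y − 1), (x + ½, y − 1) and (x + 3/2, y − 1) are occupied, and (x + 1, y) is free;*
- *rows y + 1 and y + 2 are empty within horizontal distance 3/2 of the head;*
- *either (x − 1, y) is occupied, or (x − 2, y) and (x − 3/2, y − 1) are both free.*

*If the next bead attracts the beads at (x + ½, y − 1) and (x + 3/2, y − 1), then it goes to (x + 1, y).*

*Proof.* That site scores at least 2. Every other free neighbour touches at most one bead besides the head. ∎

Thus a layer runs straight along a flat surface as long as no bead lands on a bead of the opposite sign. In particular, any word runs straight on a plain surface, and a plain word runs straight on any surface.

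### 2.4 Sweepers and Turing universality

A *sweeper* is a finite transducer that passes back and forth over a growing word. It has disjoint finite sets of states Q_k and of symbols Γ_k, indexed by a *colour* k ∈ ℤ/4ℤ. It also has two extra states ⊢ and ⊣, and an extra symbol #. Put

X = {⊢, ⊣} ∪ ⋃ Q_k,  Y_k = ((Q_k ∪ {⊢}) × Γ_k) ∪ (Q_k × {#}),  Y = ⋃ Y_k.

The elements of X ∪ Y are the *labels*, and those of Q_k ∪ Y_k have colour k. Some elements of Y are declared *halting*. Every other b = (q, γ) ∈ Y_k has an output out(b) ∈ Γ_{k+1} and a successor next(b). The successor lies in Q_k if γ ≠ #, and equals ⊣ if γ = #.

A *sweep* on a word γ₀ … γ_{n−1} ∈ Γ_kⁿ, with n ≥ 1, sets γ_n = # and q₀ = ⊢. It then computes

b_j = (q_j, γ_j),  q_{j+1} = next(b_j)  for j = 0, …, n.

The sweeper halts if some b_j is halting. Otherwise it performs the next sweep on the word out(b_n) … out(b₀), which has length n + 1 and colour k + 1.

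**Proposition 4.** *From a single-tape Turing machine M one can compute in polynomial time a sweeper, and from an input x a word u(x) of colour 0 and length max(1, |x|), such that the sweeper halts on u(x) if and only if M halts on x. If M halts after t steps, the sweeper halts within 2t + 1 sweeps.*

## 3 The block simulation of sweepers

Fix a sweeper. The transcript will have period P, and the *time* of a bead is its index modulo P.

**Folds.** The basic block is a *fold* from abscissa α to abscissa β. Its *floor* runs east along row 1, its *middle* returns along row 2, and its *top* runs east along row 3. The path then descends to row 1. Here is the order of the beads for α = 0 and β = 7:

```
row 3    14  15  16  17  18  19  20
row 2      13  12  11  10   9   8  21
row 1     1   2   3   4   5   6   7  22  23
row 0   o   o   o   o   o   o   o   -   -   o
```

The floor ends when a *probe* in the transcript reaches a *mark* in row 0. The floor bead at abscissa x has time 2α + x, so α selects the part of the transcript that does the reading. The top bead at abscissa x has time 2β − 1 + x, so β selects what is written for the next sweep. We encode labels by the positions of the ends of folds.

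**Flights.** At the ends of the tape, the path leaves its support and builds new surface. We call this a *flight*. Three flights between consecutive sweeps add one tape cell.

### 3.1 Parameters

Give each label a a non-negative multiple ρ_a of 1000, with ρ_⊢ = 0, such that:

(★) If integers m_a satisfy Σ m_a = 0, Σ |m_a| ≤ 20 and Σ m_a ρ_a = 0, then every m_a is 0.

The usual greedy construction of Sidon-type sets does this. With N labels there are at most (2N + 1)²⁰ relations, and each forbids at most one value for the label being chosen. So the ρ_a have polynomial size and are found in polynomial time.

Put z = ρ_⊣ and U = 1000 max ρ_a. A tape cell has width L = 120U, and the period is P = 3L. Let p_a = ρ_a for a ∈ X, and p_a = 94U + ρ_a for a ∈ Y. Define

| | | |
|---|---|---|
| D = 40U − z + 10 | d = 3z − 30 | λ = 6z + 3 |
| s = 98U + 2z − 55 | e = 182U + 34 | τ = P − D |
| c = 98U − 55 | h = 138U + z − 44 | Θ = 40U − 21 |

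Direct substitution gives

s = c + 2z,  τ = e + h,  e + 2h − 1 = s + P,  Θ + h = c + 2D + d,  Θ + h + D = L + c.  (1)

We say that a quantity is *near* v if it is within U/10 of vU.

### 3.2 The transcript

**The flight word.** A bar over a word exchanges + and −. For r ≥ 7 and κ ∈ {o, −}, define

- G_m = (−+)^m −;
- J_r(κ) = − o^r + o^{r−6} ++ooo · +oo−o+ooκ+oo−o+;
- H¹_r = J_r(o) · +oo−;
- H²_r = J_r(−) · o+−o+−−;
- H³_r = J_r(−) · o+−o+−+;
- $S(m,m',r) = G_m\,H^1_r\,\overline{G_{m'}H^2_r}$.

The word S(m, m′, r) has length 2(m + m′ + 5) + 4r + 35 and ends with −++. Put

W₀ = S(20, d − 25, 7),  W₁ = S(47U/4, 12U, U) · G_{D − 95U/4 − 7} · H³₇.

Then |W₀| = 2d + 63 = λ and |W₁| = 2D + 4U + 69 = e − s.

The word W = −++ W₀ W₁ occupies the times s − λ − 2, …, e, that is, from near 98 to near 182. The letters −++ end both at time s − λ and at time s. The two runs o^U that begin the copies of J_U cover all times near 122 and near 148.

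**Signals.** Each label has three short words.

| | mark | probe | descent |
|---|---|---|---|
| ordinary label | −− | + | −o+o−o+ |
| halting label | −−− | −+ | −++−+−+−oo |

The *readers* of a symbol are

- R(γ) = ((Q_k ∪ {⊢}) × {γ}) ∪ Q_k, for γ ∈ Γ_k;
- R(#) = {(q, #) : q ∈ ⋃ Q_k} ∪ {⊣}.

One period of the transcript contains W and the following *signals*. All its other letters are plain. In the table, f ranges over the non-halting elements of Y.

| signal | exact time | near |
|---|---|---|
| descent of b, for every label b | starts at 3p_b − 3 | 0 (b ∈ X), 282 (b ∈ Y) |
| probe of b = (q, γ) ∈ Y | ends at 2p_q + p_b + 1 | 94 |
| probe of q = next(f) | ends at 2p_f + L + p_q + 1 | 308 |
| probe of ⊢ | at τ | 320 |
| mark of b ∈ R(out f) ∩ X, written for f | ends at 2p_f + Θ − p_b − 1 | 228 |
| mark of b ∈ R(out f) ∩ Y, written for f | ends at 2p_f + Θ + L − p_b − 1 | 254 |
| mark of b = (q, #) | ends at Θ − p_b − 1 | 306 |
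| mark of ⊣ | ends at Θ − L − z − 1 | 280 |
| mark of ⊢ | ends at −3z − 34 | 0 |

By (★), distinct signals are at least 900 letters apart. The word π is this period, read starting at time e + 1.

### 3.3 The seed

Let u = γ₀ … γ_{n−1} and γ_n = #. Cell j, for 0 ≤ j ≤ n, has its origin at abscissa jL. The *station* of a label b in cell j is the abscissa jL + p_b if b ∈ Y, and (j + 1)L + p_b if b ∈ X. A mark *lies at station β* if it occupies row 0 from abscissa β + ½ eastwards.

The seed σ(u) starts with − at ((n + 1)L + c, −1), followed by + at ((n + 1)L + c − ½, 0). It runs west along row 0 as far as a bead − at (½ − h, 0), and ends with + at (1 − h, 1). Its other beads are plain, with two exceptions:

- the mark of ⊢ lies at station 0;
- for each j, the mark of every b ∈ R(γ_j) lies at its station in cell j.

### 3.4 The predicted path

Each sweep is simulated by a *pass*, which we describe in its own coordinates. Row 0 is the *ground*. The pass on a word of length n starts with the head at (1 − h, 1), at time e. It consists of the following blocks.

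**Opening block.**

| layer | row | abscissas | time at abscissa x |
|---|---|---|---|
| F_in | 1 | 1 − h → 0 | τ − 1 + x |
| M_in | 2 | −½ → ½ − h | τ − ½ − x |
| flight W₁ | 1, 2 | westwards; last bead at (1 − h − D, 3) | s + 1, …, e |
| T_in | 3 | 1 − h − D → 0 | x − 1 |

The site (½, 2) follows, at time 0. We regard this block as a fold that ends at station 0 with label ⊢.

**Folds.** For j = 0, …, n there is a *long* fold from jL + p_{q_j} to jL + p_{b_j}. It is followed by a *short* fold from there to (j + 1)L + p_{q_{j+1}}. A fold from α to β consists of:

| layer | row | abscissas | time at abscissa x |
|---|---|---|---|
| floor | 1 | α + 1 → β | 2α + x |
| middle | 2 | β − ½ → α + 3/2 | 2α + 2β + ½ − x |
| top | 3 | α + 1 → β | 2β − 1 + x |

The site (β + ½, 2) follows, at time 3β.

**Closing block.** Here abscissas are measured from (n + 1)L.

| layer | row | abscissas | time at abscissa x |
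|---|---|---|---|
| F_out | 1 | z + 1 → c | 2z + x |
| flight W₁ | 0, 1 | eastwards; last bead at (c + D − ½, 2) | s + 1, …, e |
| M_out | 2 | c + D − ½ → z + 3/2 | e + c + D − ½ − x |
| T_out | 3 | z + 1 → c + D | x + 320U − 3z − 13 |
| flight W₀W₁ | 2, 3 | eastwards; last bead at (c + 2D + d − ½, 4) | s − λ + 1, …, e |

The last bead of each flight is also listed as the first bead of the next layer. Flights leave some further beads hanging below their two rows. By (1) and the values in Section 3.1, the times in these tables follow one another without gaps. A pass adds (n + 4)P beads. Since 3L = P, the times in a fold do not depend on the index of its cell.

The next pass uses the coordinates

(x′, y′) = ((n + 1)L + Θ + ½ − x, y − 3).  (2)

By (1), the head is then at (1 − h, 1), and the new ground is full from abscissa ½ − h to (n + 2)L + c − ½. This is the shape of the seed of a word of length n + 1.

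**Lemma 5 (Key lemma).** *For every non-empty word u of colour 0, the system (π^∞, ♥, 1) with seed σ(u) is deterministic and folds into the predicted sequence of passes, one for each sweep. If the sweeper reaches a halting label, the system halts at the end of the corresponding long fold.*

The next two sections prove this lemma.

## 4 Design toolbox

Each line of the tables below is one step. It gives the type of the new bead, the site it takes with its score, and the rival sites with their scores. Every free neighbour of the head that is not listed touches no other bead, and so scores 0.

### 4.1 Ending a fold: reading and halting

Measure abscissas from the end β of a fold with end label b. Assume that:

- the mark of b lies at station 0;
- the last letter of the probe of b follows the floor bead at (0, 1);
- the descent of b starts with the top bead at (−2, 3);
- all other beads of rows 0 to 3 within horizontal distance 20 are plain.

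**Lemma 6.**

- *(a) The last letter of the probe goes to (−½, 2), and the middle layer starts westwards from there.*
- *(b) If b is ordinary, its descent leads from the top to the next floor as predicted. A later middle layer of plain beads that arrives westwards at (3/2, 2) moves to (1, 3) and then runs east.*
- *(c) If b is halting, the system halts at the end of its descent.*

*Proof.* (a) The site (1, 1) touches two beads −, so it scores 0 for the bead +. The site (−½, 2) scores 1, from the plain bead at (−1, 1). Lemma 3 then applies westwards.

For (b) and (c), the first two letters of the descent go to (−2, 3) and (−1, 3) by Lemma 3. The remaining steps are as follows. In case (c), recall that the bead at (0, 1) is −.

| (b) | site: score | rivals |
|---|---|---|
| + | (0, 3): 1 | (−3/2, 4): 0 |
| o | (½, 2): 2 | (−½, 4): 1 |
| − | (1, 1): 3 | (1, 3): 0 |
| o | (2, 1): 2 | (3/2, 2): 1 |
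| + | (3, 1): 2 | (3/2, 2): 1 |

| (c) | site: score | rivals |
|---|---|---|
| + | (0, 3): 1 | (−3/2, 4): 0 |
| − | (½, 2): 1 | (−½, 4): 0 |
| + | (1, 3): 1 | (1, 1): 0 |
| − | (3/2, 2): 1 | (½, 4): 0 |
| + | (2, 3): 1 | (1, 1): 0; (2, 1): 0 |
| − | (5/2, 2): 1 | (3/2, 4): 0 |
| o | (2, 1): 3 | (3, 1): 2; (3, 3): 1 |
| o | (1, 1): 5 | (3, 1): 3 |

In case (b), Lemma 3 applies again from (3, 1). When the later middle layer reaches (3/2, 2), the site (1, 3) scores 2 and the only other free neighbour (2, 3) scores 1. Lemma 3 then applies eastwards.

In case (c), all six neighbours of (1, 1) are occupied. ∎

### 4.2 Extending the tape: gliders and hooks

In this subsection flights head east in rows 0 and 1, and a denotes an integer abscissa. For a sign ε, a configuration is *ε-clear beyond a* if both of the following hold:

- the bead at (a, −1) has sign −ε;
- every bead of abscissa greater than a is either a bead of sign −ε at (a + ½, −2), or lies in a row ≤ −3 at abscissa at most a + 1.

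A *pier at a* is a bead + at (a − ½, 0), called its *corner*, in a configuration that is +-clear beyond a.

A configuration is *ε-ready at a* if it is ε-clear beyond a and:

- its head is at (a, 1) and has sign ε;
- the sites (a − 1, 1) and (a − ½, 0) carry the same type, either ε or o;
- no bead above row 1 has abscissa greater than a − 3.

Suppose that a layer runs along row 1, over plain beads, towards a pier at a, and that the letters −++ are due at abscissas a − 2, a − 1, a. The first two letters run straight by Lemma 3. For the third, the site (a, 1) scores 1 from the corner, and the rival (a − 3/2, 2) scores 0. The configuration is then +-ready at a. We call this a *launch*.

**Lemma 7 (Glider).** *From a configuration that is +-ready at a, the word G_m folds along (a + ½, 0), (a + 1, 1), (a + 3/2, 0), …, (a + m + ½, 0).*

*Proof.* For the first bead, the site (a + ½, 0) touches (a, −1) and (a − ½, 0). The only rival, (a − ½, 2), touches (a − 1, 1). The scores are 1 against 0, or 2 against 1.

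Afterwards, a bead + scores 1 at the next site of row 1, while its rivals touch only beads − besides the head. A bead − scores 1 at the next site of row 0, while its rivals touch only beads + besides the head. ∎

The words H¹, H² and H³ are *hooks*. A hook leaves the glider on its underside, travels back and forth there, and comes round the tip into the upper row.

**Lemma 8 (Hooks).** *Start from a configuration that is +-ready at a, and let r ≥ 7 and m ≥ r + 10.*

- *The word G_m H¹_r leads to a configuration that is −-ready at a + m + 2.*
- *The word G_m H²_r leads to a configuration that is −-ready at a + m + 3.*
- *The word G_m H³_r ends with the corner (a + m + 3/2, 2) of a pier at a + m + 2, two rows higher.*

*In each case row 1 is filled up to the new abscissa. No bead is placed above row 1, except the last bead of H³_r.*

*Proof.* We double the abscissas, and write ⟨i, y⟩ for the site (a + m + ½ + i/2, y). The neighbours of ⟨i, y⟩ are ⟨i ± 2, y⟩ and ⟨i ± 1, y ± 1⟩. After G_m, the head is at ⟨0, 0⟩. The sites ⟨0, 0⟩, ⟨−2, 0⟩, … carry −, and the sites ⟨−1, 1⟩, ⟨−3, 1⟩, … carry +. Since m ≥ r + 10, no older bead affects what follows.

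The first letter − goes to ⟨−1, −1⟩ with score 1, against 0 at ⟨1, 1⟩. By Lemma 3, the run o^r then goes west to ⟨−2r − 1, −1⟩. The next letter + scores 0 straight ahead and 1 at ⟨−2r, −2⟩, so it goes there. By Lemma 3, the word o^{r−6}++ooo runs east to ⟨−2, −2⟩ and leaves + at ⟨−10, −2⟩ and ⟨−8, −2⟩.

The last fifteen letters of J_r(κ) fold as follows, for either value of κ.

| type | site: score | rival |
|---|---|---|
| + | ⟨−3, −3⟩: 1 | ⟨0, −2⟩: 0 |
| o | ⟨−5, −3⟩: 2 | ⟨−1, −3⟩: 1 |
| o | ⟨−7, −3⟩: 2 | ⟨−4, −4⟩: 1 |
| − | ⟨−6, −4⟩: 1 | ⟨−9, −3⟩: 0 |
| o | ⟨−4, −4⟩: 2 | ⟨−8, −4⟩: 1 |
| + | ⟨−2, −4⟩: 1 | ⟨−5, −5⟩: 0 |
| o | ⟨−1, −3⟩: 2 | ⟨−3, −5⟩: 1 |
| o | ⟨0, −2⟩: 2 | ⟨0, −4⟩: 1 |
| κ | ⟨1, −1⟩: 2 | ⟨1, −3⟩: 1 |
| + | ⟨2, −2⟩: 1 | ⟨2, 0⟩: 0 |
| o | ⟨1, −3⟩: 2 | ⟨3, −1⟩: 1 |
| o | ⟨0, −4⟩: 2 | ⟨3, −3⟩: 1 |
| − | ⟨2, −4⟩: 1 | ⟨−1, −5⟩: 0 |
| o | ⟨3, −3⟩: 2 | ⟨1, −5⟩: 1 |
| + | ⟨4, −2⟩: 1 | ⟨4, −4⟩: 0 |

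The ending of H¹, where κ = o, is:

| type | site: score | rival |
|---|---|---|
| + | ⟨3, −1⟩: 2 | ⟨5, −3⟩: 1 |
| o | ⟨2, 0⟩: 2 | ⟨5, −1⟩: 1 |
| o | ⟨1, 1⟩: 2 | ⟨4, 0⟩: 1 |
| − | ⟨3, 1⟩: 1 | ⟨0, 2⟩: 0 |

The endings of H² and H³, where κ = −, differ only in their last letter:

| type | site: score | rival |
|---|---|---|
| o | ⟨3, −1⟩: 2 | ⟨5, −3⟩: 1 |
| + | ⟨5, −1⟩: 1 | ⟨2, 0⟩: 0 |
| − | ⟨4, 0⟩: 1 | ⟨6, −2⟩: 0 |
| o | ⟨2, 0⟩: 3 | ⟨6, 0⟩: 1 |
| + | ⟨1, 1⟩: 1 | ⟨3, 1⟩: 0 |
| − | ⟨3, 1⟩: 2 | ⟨0, 2⟩: 0 |
| − (for H²) | ⟨5, 1⟩: 1 | ⟨2, 2⟩: 0 |
| + (for H³) | ⟨2, 2⟩: 1 | ⟨5, 1⟩: 0 |

The three conclusions can be read off these positions and types. ∎

The rule ♥ is invariant under exchanging + and −. Hence S(m, m′, r), with m, m′ ≥ r + 10, leads from +-ready at a to +-ready at a + m + m′ + 5. Adding up the advances gives the following.

**Corollary 9 (Flights).** *From a configuration that is +-ready at a, the word W₀ leads to one that is +-ready at a + d. From a configuration that is +-ready at a, the word W₁ ends with the corner (a + D − ½, 2) of a pier at a + D, two rows higher. Both words fill row 1 along the way.*

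The word W₀ is flown only once in each pass, where it adjusts the timing so that all three flights can use W₁. In the other two flights it runs straight and supplies the letters −++ of the launch. In a long fold, all of W runs straight inside the middle layer.

## 5 Correctness of the folding

Every signal occurs in every period, including the many periods in which it is not needed. We must show that these occurrences are harmless. Sections 5.1 and 5.2 concern the predicted path, with its types read off the transcript. Section 5.3 shows that the folding follows this path.

### 5.1 Enumerating the environments

The following table lists the places near which each layer may carry signed beads. It is obtained by substituting the times of Section 3.2 into the tables of Section 3.4. The unit is U, and the abscissas of a fold are measured from the origin of its cell. All errors are combinations of the ρ_a of total weight less than 30, plus small constants, so they are less than U/10. Corners of piers are omitted.

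| layer | times t | abscissa | signed beads near |
|---|---|---|---|
| F_in | 182–320 | t − 320 | −92, −66, −40, −38, −14, −12, 0 |
| M_in and its flight | 320–458 | 320 − t | 0, −40, −134, [−178, −138] |
| T_in | 182–360 | t − 360 | −132, −106, −80, −78, −54, −52, −40, 0 |
| long floor | 0–94 | t | 0, 94 |
| long middle | 94–188 | 188 − t | 94, and [6, 90] except near 40 and 66 |
| long top | 188–282 | t − 188 | 40, 66, 92, 94 |
| short floor | 282–308 | t − 188 | 94, 118, 120 |
| short middle | 308–334 | 428 − t | 108, 120 |
| short top | 334–360 | t − 240 | 120 |
| F_out and its flight | 0–98 | t | 0, 94, [98, 138] |
| M_out | 182–320 | 320 − t | 12, 14, 38, 40, 66, 92 |
| T_out and its flight | 320–458 | t − 320 | 0, 40, 134, [138, 178] |

The intervals attached to flights describe their upper rows. The exceptions in the long middle are the two runs o^U of W. The layer M_out is plain near 0, because time τ comes 3z + 2 steps after the first bead of T_out.

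**The ground.** Consider a pass, other than the first, on a word of length n and colour k. By (2), its ground is the reflected row 3 of the previous pass. It may carry signed beads near the following places:

- [−138, −98], −94, 0 and 40, coming from T_out and its flight;
- 40, 66, 68, 94, 120 and 160, measured from the origin of a cell j < n, coming from the tops of the previous cell n − 1 − j;
- 40, 80, 92, 94, 118, 120, 146 and 172, measured from the origin of cell n, coming from T_in.

We also need the exact positions of the marks.

For j < n, the long fold of the previous cell n − 1 − j ends with a label f of colour k − 1 such that out(f) = γ_j. Its top has time 2p_f − 1 + x at abscissa x, measured in that cell. By (2), the mark of b written for f′ therefore lies at

(the station of b in cell j) − 2(ρ_{f′} − ρ_f).  (3)

Thus the marks written for f itself are those of R(γ_j), and each lies at its station.

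In the same way, the time formula of T_in puts the marks of R(#) at their stations in cell n. The time formula of T_out puts the mark of ⊢ at station 0.

The seed contains these correctly placed marks and no other signals, so everything below applies to the first pass too.

**Possible conflicts.** Compare each layer with the one beneath it. Apart from the launches, signed beads in consecutive rows can be close to each other only in the following places:

- **(A)** among the floor, middle and top of a long or short fold, near its end;
- **(B)** between the ground and the floors, near the end of a long or short fold;
- **(C)** near station 0;
- **(D)** in four further places: ground and short floor near 118 in cell n; F_in and M_in near −40; M_in and T_in near −40; M_out and T_out near 40.

At each launch, the supporting layer is plain near the pier, apart from the corner.

### 5.2 Excluding unwanted contacts

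**Lemma 10.** *Within horizontal distance 20 of the end of a fold, the only signals in rows 0 to 3 are the mark, the probe and the descent of its end label. They are placed as assumed in Lemma 6. Elsewhere, no bead of a straight layer lies on a bead of the opposite sign.*

*Proof.* The time formulas and (3) place the three intended signals as required.

Say that two signals in consecutive rows *meet* if they come within horizontal distance 50 of each other. Up to an additive constant less than 100, the abscissa of a signal is a multiple of U plus an *offset*, which is an integer combination of the ρ_a. Offsets are multiples of 1000. So two signals that meet have equal offsets, and by (★) this equality holds coefficient by coefficient.

**(A)** Let the fold go from label a to label b. One of these labels is in X and the other is in Y. The signals near its end have the following offsets, where a′, a″ are of the same kind as a, and b′, b″, b‴ are of the same kind as b.

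| signal | offset |
|---|---|
| probe on the floor | 2ρ_{a′} + ρ_{b′} − 2ρ_a |
| probe on the middle | 2ρ_a + 2ρ_b − 2ρ_{a″} − ρ_{b″} |
| descent on the top | 3ρ_{b‴} − 2ρ_b |
| mark of ⊢ on a short top | 6ρ_⊢ − 3ρ_⊣ − 2ρ_b |

Each equation splits into its X-part and its Y-part.

- If the first two offsets are equal, then ρ_{a′} + ρ_{a″} = 2ρ_a and ρ_{b′} + ρ_{b″} = 2ρ_b. So both signals are the intended probe.
- If the second and third are equal, then a″ = a and ρ_{b″} + 3ρ_{b‴} = 4ρ_b. So the signals are the intended probe and descent.
- If the second and fourth are equal, then 4ρ_b − ρ_{b″} = 6ρ_⊢ − 3ρ_⊣. This is impossible, since the coefficient of ρ_⊣ on the left is at least −1.

**(B)** Keep the same fold. By (3), a mark of b″ written for f′ has offset ρ_{b″} − 2ρ_{f′} + 2ρ_f. In the seed and in cell n the last two terms are absent, which amounts to taking f′ = f.

Row 1 carries probes before the end of the fold and descents after it. It does not carry the mark of ⊢ there, because that mark precedes all descents near time 0. A probe or a descent meets the mark only if, respectively,

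2ρ_{a′} + ρ_{b′} + 2ρ_{f′} = 2ρ_a + ρ_{b″} + 2ρ_f,  or  3ρ_{b′} + 2ρ_{f′} = 2ρ_b + ρ_{b″} + 2ρ_f.

In both equations, the parity of the coefficients gives b′ = b″. It follows that {a′, f′} = {a, f} in the first case, and {b′, f′} = {b, f} in the second, as multisets.

Suppose that f′ ≠ f. Then f′ is a or b, so it has colour k. Hence b″ ∈ R(out f′) has colour k + 1. On the other hand, b′ is next(f) in the first case and f in the second, so it has colour k − 1 or equals ⊣. This contradicts b′ = b″.

Therefore f′ = f, and b′ = b″ ∈ R(γ_j), where j is the cell of the fold. In the second case b′ = b. In the first case a′ = a, and there are two possibilities.

- If a = q_j, then b′ has the form (q_j, γ). The only such label in R(γ_j) is b_j.
- If a = b_j, then b′ = next(b_j) = q_{j+1}.

So only the intended signals meet.

**(C)** Near station 0, the ground carries the mark of ⊢ with offset 0, and possibly descents with offsets −3z − 3ρ_q ≤ −3z. The opening block carries the probe of ⊢, the mark of ⊢ on T_in with offset −3z, and the beginning of the descent of ⊢. The first long floor carries descents with offsets 3ρ_q ≥ 0. Again only the three intended signals meet.

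**(D)** In each of these places, the times of two adjacent beads of the two layers have a fixed sum modulo P, up to 1. This sum determines which letters a signal touches. Write b = b_n.

| place | sum of times | signal | times it touches | their types |
|---|---|---|---|---|
| ground, short floor | Θ + 2p_b − 1 or Θ + 2p_b | mark of b | 3p_b, 3p_b + 1, 3p_b + 2 | o − o |
| F_in, M_in | 2τ − 2 or 2τ − 1 | mark of ⊣ | 3z, 3z + 1, 3z + 2 | o − o |
| M_in, T_in | τ − 2 or τ − 1 | probe of ⊢ | −2, −1 | o + |
| M_out, T_out | 280U − 4z − 25 or 280U − 4z − 24 | mark of ⊣ | −3z − 3, −3z − 2, −3z − 1 | o o o |

In the last three places, the signal shown is the only one on its layer.

In the first place, the floor carries the marks of all labels b′ = (q, #), and the ground carries descents of labels b″ ∈ Y. These meet only if 2ρ_b + ρ_{b′} = 3ρ_{b″}, that is, if b′ = b″ = b. The label b is ordinary, since otherwise the pass has no such short floor. So the first line covers this place.

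No line contains a contact between opposite signs.

Finally, distinct signals in one layer are at least 900 letters apart. Together with (A), (B) and (C), this gives the first assertion. Together with (D) and the list in Section 5.1, it gives the last one. ∎

### 5.3 Proof of Key Lemma 5

We show by induction on the number of beads that each bead has a unique site of maximum score, namely the predicted one. We also maintain the following invariant at the start of each pass: the ground is a full row, the head is the only bead above it, and there is a pier at each end. The corner of the western pier is the head. The seed satisfies this invariant.

Within a pass there are four kinds of steps.

1. **Ends of folds.** Lemma 10 provides the hypotheses of Lemma 6, which gives the turn and the descent. The opening block ends in the same way.

2. **Turns from a middle layer to a top layer.** These occur near the times 188 and 334, and at the start of T_out. The letters involved are plain, so Lemma 6(b) applies at the end of the preceding fold.

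3. **Flights.** The layers M_in, F_out and T_out reach their piers at the times s, s and s − λ respectively. The letters −++ end at each of these times, so a launch takes place, and Corollary 9 gives the flight. The layers M_in and F_out use the two piers present at the start of the pass. The layer T_out uses the pier made by the flight that follows F_out. No bead is placed beyond a pier before it is used.

4. **All other steps.** The head moves along a full row and has free space above it. By Lemma 10, the next bead attracts both beads beneath its predicted site. So Lemma 3 applies.

At the end of a pass, row 3 is full and the head is the only bead above it. The opening flight and the last flight have left a pier at each end of this row. By (1) and (2), the invariant holds for the next pass.

If some b_j is halting, the same argument applies up to the end of its long fold, where Lemma 6(c) halts the system. If no halting label is ever reached, the passes continue forever. ∎

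## A Turing universality of sweepers

*Proof of Proposition 4.* Let M have state set K and tape alphabet Σ, and assume that it moves left or right at every step. Put

Γ_k = {k} × (Σ ∪ (Σ × K)),  Q_k = {k} × (K ∪ {⊥}).

A word lists the tape cells, exactly one of which carries the state of M. It lists them from left to right when k is even, and from right to left when k is odd. The sweeper treats ⊢ as ⊥ and # as a blank cell. It acts as follows, except that the successor after # is always ⊣.

- In state ⊥, on a cell where M has halted, it halts.
- In state ⊥, on a cell from which M moves in the direction of the sweep, it outputs the rewritten letter and takes the new state of M as its own state.
- In a state of K, it attaches this state to the current cell and returns to ⊥.
- In all other cases, it copies the cell and goes to ⊥.

Outputs receive colour k + 1. The word u(x) is the initial tape, with one blank cell if x is empty.

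Each sweep adds a blank cell at its far end, so there is always room for the move. A sweep performs one step of M if that step goes in its direction. Otherwise it leaves the configuration of M unchanged, and the next sweep performs the step. Thus t steps take at most 2t sweeps, and one more sweep detects halting. ∎

## B Proof of Theorem 1 from the key lemma

Apply Section 3 to the sweeper of Proposition 4, and put π_M = π and σ_M(x) = σ(u(x)). The number of labels is polynomial in |M|. Hence so is P, and both encodings are computable in polynomial time. The seed has O((|x| + 1)L) beads.

By Lemma 5, the system is deterministic, and it halts exactly when the sweeper halts, that is, exactly when M halts on x.

If M halts after t ≥ 1 steps, there are at most 2t + 1 passes. Each works on a word of length at most |x| + 2t + 1, and so has at most (|x| + 2t + 5)P beads. The total is O_M(t(t + |x|)). ∎

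## C One bead type is not enough

*Proof of Proposition 2.* Enclose the seed in the smallest region bounded by lattice lines of the three directions. This region has O(m²) sites, so it suffices to show that the path never leaves it.

Suppose that some bead is the first to cross a bounding line. The head lies on that line and has two free neighbours beyond it. Each of them scores at most 1.

If the bead type does not attract itself, all scores are 0 and the choice is not unique. Otherwise, consider the maximal arc of free neighbours of the head that contains these two sites. The head has an occupied neighbour, so this arc has two distinct ends. Each end touches an occupied neighbour of the head, and so scores at least 1. A site of score at most 1 therefore cannot be the unique maximum. In both cases the system is not deterministic. ∎
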